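\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Gor}{Gor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{On the boundary of the cone of sums of squares of ternary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find, in every degree $2d$, the Hilbert functions and the ranks of the extreme rays of the cone dual to the sums of squares of real ternary forms. This answers two questions of Blekherman and Sinn. We disprove, for all $d\ge 6$, their conjecture that each of these Hilbert functions gives a component of the algebraic boundary of the cone of sums of squares. We show that this boundary has six components in degree 10, as they expected, and $e^{\Theta(\sqrt d)}$ components in degree $2d$. The proofs use the skew-symmetric matrix whose pfaffians generate the apolar ideal.
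\end{abstract}

\section*{Introduction}

Hilbert \cite{Hi} discovered that for every $d\ge 3$ there are nonnegative real ternary forms of degree $2d$ which are not sums of squares. The convex cone $\Sigma_{2d}$ of sums of squares therefore satisfies linear inequalities which do not follow from nonnegativity at points. The irredundant inequalities are the extreme rays of the dual cone $\Sigma_{2d}^\vee$, known as the \emph{Hankel spectrahedron}. A functional $\ell\in\Sigma_{2d}^\vee$ has a \emph{Hilbert function} $T=(T_0,\dots,T_{2d})$, where $T_i$ is the rank of the pairing $(f,g)\mapsto \ell(fg)$ between forms of degrees $i$ and $2d-i$. The number $T_d$ is the \emph{rank} of $\ell$, and the rays of rank one are the evaluations at real points.

Blekherman and Sinn \cite{BS} asked which ranks and which Hilbert functions occur for extreme rays, and whether each such Hilbert function accounts for a component of the Zariski closure of the boundary of $\Sigma_{2d}$. We answer these three questions.

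Put $h_i=T_i-T_{i-1}$. We call a sequence $T$ with $T_i=T_{2d-i}$ \emph{admissible} if, for some $3\le k\le d$,
\begin{itemize}
\item[(a)] $(h_0,\dots,h_d)$ begins with $1,2,\dots,k$, then repeats the value $k$ zero or more times, and then decreases strictly;
\item[(b)] $h_d\ge 1$, and either $h_{d-1}-h_d\ge 3$ or $(h_{d-1},h_d)=(3,1)$.
\end{itemize}

\begin{theorem}\label{T:main}
Let $d\ge 3$. The Hilbert functions of the extreme rays of $\Sigma_{2d}^\vee$ of rank greater than one are exactly the admissible sequences.
\end{theorem}

\begin{theorem}\label{T:ranks}
Let $d\ge 4$. The ranks of the extreme rays of $\Sigma_{2d}^\vee$ are $1$, $3d-2$, and the integers $r$ with $4d-6\le r\le \binom{d+2}{2}-4$ which lie in none of the intervals
\begin{equation}\label{E:gaps}
kd-\frac{k(k-3)}{2}-3\ <\ r\ <\ (k+1)d-k(k-1),\qquad k\ge 4 .
\end{equation}
\end{theorem}

The $k$-th interval contains an integer exactly when $d\ge\binom{k+1}{2}-1$, so there are about $\sqrt{2d}$ gaps. For instance in degree 18 the ranks are $1,25,30,31$ and $33,\dots,51$.

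The Zariski closure of the boundary of $\Sigma_{2d}$ is a hypersurface $\partial_a\Sigma_{2d}$, called the \emph{algebraic boundary}. Let $N_d$ be the number of its irreducible components. Denote by $\Gor(T)$ the variety of complex functionals with Hilbert function $T$, and by $\Gor(T)^\vee$ its dual variety. We call an admissible sequence \emph{essential} if the apolar ideal $I$ of a general member of $\Gor(T)$ satisfies $(I^2)_{2d}=I_d\cdot I_d$.

\begin{theorem}\label{T:boundary}
Let $d\ge3$.
\begin{itemize}
\item[(i)] The components of $\partial_a\Sigma_{2d}$ are the discriminant and the varieties $\Gor(T)^\vee$ with $T$ essential, and these are pairwise distinct.
\item[(ii)] $N_d=2,3,6,9,15$ for $d=3,4,5,6,7$.
\item[(iii)] There are constants $C_1,C_2>0$ such that $e^{C_1\sqrt d}\le N_d\le e^{C_2\sqrt d}$.
\item[(iv)] For every $d\ge 6$ there is an admissible $T$ such that $\Gor(T)^\vee$ is not a component of $\partial_a\Sigma_{2d}$. The proportion of such $T$ among the admissible sequences tends to $1$ as $d\to\infty$.
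\end{itemize}
\end{theorem}

The proofs go as follows. Positive functionals are Zariski dense in every $\Gor(T)$, so all the questions concern a general complex functional. Its apolar ideal is generated by the pfaffians of a skew-symmetric matrix. The rows of this matrix which correspond to generators of degree greater than $d$ give a matrix $\Phi$, and extremality means that $\Phi$ is surjective in degree $2d$. Conditions (a) and (b) then come from a vector bundle on $\PP^2$. For the converse we specialize $\Phi$, respecting the skew-symmetry, to a sum of two matrices with Buchsbaum--Rim resolutions. The quotient $(I^2)_{2d}/I_d\cdot I_d$ is also computed by $\Phi$. Its vanishing forces $\Phi$ to be equivalent to a matrix of linear and quadratic forms, and this is why essential sequences are rare. For arbitrary $d$ our criterion for being essential is a maximal rank condition (Proposition \ref{P:square}); we do not reduce it to a list of inequalities.

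We now describe what was known. Blekherman \cite{B1,B2} characterized extreme rays by their apolar ideals, described them for sextics, and proved that the smallest rank after $1$ is $3d-2$. The two components of $\partial_a\Sigma_6$ were found in \cite{BHORS}. The closest work is \cite{BS}, from which we take the idea of applying the Buchsbaum--Eisenbud theorem and Diesel's results to this problem. There it is shown that the largest rank is $\binom{d+2}{2}-4$ for $d\ge4$, and that every component of $\partial_a\Sigma_{2d}$ is dual to some $\Gor(T)$. The ranks are determined there for $d\le 6$, where the absence of rank 17 was discovered, and the recent account \cite{He} lists the same cases. The paper \cite{BS} also states that $N_4=3$, and conjectures that $N_5=6$ and that every Hilbert function of an extreme ray gives a component. Theorem \ref{T:boundary} confirms the first conjecture (see Remark \ref{R:16}) and refutes the second.

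\section{Positive functionals}\label{S:apol}

Throughout, $d\ge3$ and $s=2d+3$. We write $S=\C[x,y,z]$ and $\m=(x,y,z)$. To a nonzero $\ell\in S_{2d}^*$ one associates its \emph{apolar ideal} $I$, given by
\[
I_t=\{f\in S_t:\ \ell(fS_{2d-t})=0\}.
\]
The algebra $S/I$ is artinian Gorenstein, and its Hilbert function is the sequence $T$ of the Introduction. We denote by $J$ the ideal generated by the elements of $I$ of degree at most $d$. Thus $J_{2d}=I_dS_d$, and $(J^2)_{2d}=I_d\cdot I_d$ is the span of the products of two elements of $I_d$.

The cone $\Sigma_{2d}^\vee$ consists of the real $\ell$ for which the quadratic form $f\mapsto\ell(f^2)$ on real forms of degree $d$ is positive semidefinite. The kernel of this form is the space of real elements of $I_d$.

\begin{lemma}[Blekherman \cite{B1,B2}]\label{L:extreme}
A nonzero $\ell\in\Sigma_{2d}^\vee$ spans an extreme ray if and only if $J_{2d}=I_{2d}$.
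\end{lemma}

\begin{proof}
If $\ell=\ell'+\ell''$ with $\ell',\ell''\in\Sigma_{2d}^\vee$, then $I_d$ is in the kernel of the quadratic form of $\ell'$, so $\ell'(J_{2d})=0$. Conversely, if $\ell'$ is real and $\ell'(J_{2d})=0$, then $\ell\pm\epsilon\ell'\in\Sigma_{2d}^\vee$ for small $\epsilon$. So $\ell$ is extreme exactly when it spans $J_{2d}^\perp$.
\end{proof}

We regard $\Gor(T)$ as a locally closed cone in $S_{2d}^*$, and we will use the following facts about it.

\begin{theorem}\label{T:gor}
Let $T=(T_0,\dots,T_{2d})$ be a symmetric sequence of integers.
\begin{itemize}
\item[(i)] {\rm(\cite{St}, Theorem 4.2)} $\Gor(T)\neq\emptyset$ if and only if there is $1\le k\le d+1$ such that $h_i=i+1$ for $i<k$ and $k\ge h_k\ge\dots\ge h_d\ge0$.
\item[(ii)] {\rm(\cite{Di}, \cite{Kl}; see \cite{IK}, Theorems 3.9 and 4.21)} In this case $\Gor(T)$ is irreducible and smooth, and its tangent space at $\ell$ is $((I^2)_{2d})^\perp$.
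\end{itemize}
\end{theorem}

The spaces $I_d$ form a vector bundle on $\Gor(T)$, and $\dim (I^2)_{2d}$ is constant. Hence the equalities $J_{2d}=I_{2d}$ and $(J^2)_{2d}=(I^2)_{2d}$ define Zariski open subsets of $\Gor(T)$.

\begin{prop}\label{P:dense}
If $\Gor(T)\ne\emptyset$, then $\Gor(T)\cap\Sigma_{2d}^\vee$ is a nonempty open subset of the manifold of real points of $\Gor(T)$. In particular it is Zariski dense in $\Gor(T)$.
\end{prop}

\begin{proof}
The set is open because the signature is locally constant on quadratic forms of fixed rank. To find a point in it, let
\[
\Lambda=\{(i,j)\in\mathbb{Z}_{\ge0}^2:\ i+j\le d,\ \ j<h_{i+j}\}.
\]
By Theorem \ref{T:gor}(i), $\Lambda$ is stable under decreasing either coordinate. The polynomials
\[
\prod_{0\le a<i}(x-a)\prod_{0\le b<j}(y-b),\qquad i+j\le t,
\]
form a basis of the polynomials in $x,y$ of degree at most $t$. Those with $(i,j)\notin\Lambda$ vanish on $\Lambda$. The others are linearly independent on $\Lambda$, by triangularity. So $\Lambda$ imposes exactly $h_0+\dots+h_t=T_t$ conditions in each degree $t\le d$.

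Put $\ell(f)=\sum_{(i,j)\in\Lambda}f(i,j,1)$. If $f\in I_t$ is real and $t\le d$, then $\ell(f^2z^{2d-2t})=0$, so $f$ vanishes on $\Lambda$. Conversely every form vanishing on $\Lambda$ is in $I$. Therefore $\ell\in\Gor(T)\cap\Sigma_{2d}^\vee$. Density follows from Theorem \ref{T:gor}(ii).
\end{proof}

\begin{corollary}\label{C:generic}
Assume $\Gor(T)\neq\emptyset$. Then $T$ is the Hilbert function of an extreme ray if and only if $J_{2d}=I_{2d}$ for some, or equivalently for a general, $\ell\in\Gor(T)$.
\end{corollary}

\section{The Buchsbaum--Eisenbud matrix}\label{S:BE}

By \cite{BE} the algebra $S/I$ has a minimal resolution
\begin{equation}\label{E:BE}
0\to S(-s)\to F=\bigoplus_i S(-b_i)\xrightarrow{\ \varphi\ } G=\bigoplus_i S(-a_i)\to S,\qquad b_i=s-a_i .
\end{equation}
Here $\varphi$ is skew-symmetric of odd size, its $(i,j)$ entry has degree $s-a_i-a_j$, and its submaximal pfaffians $f_i$ generate $I$. Conversely (\ref{E:BE}) is exact for every skew-symmetric matrix with these degrees whose pfaffians generate an ideal of height three. We have
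\begin{equation}\label{E:series}
(1-\tau)^3\sum_t T_t\tau^t=1-\sum_i\tau^{a_i}+\sum_i\tau^{b_i}-\tau^s .
\end{equation}

For a general $\ell\in\Gor(T)$ one has
\begin{equation}\label{E:reduced}
a_i\ne b_j\quad\hbox{for all } i,j
\end{equation}
(see \cite{Di}). Indeed, replace $\varphi$ by a general skew-symmetric matrix with the same degrees. Since $s$ is odd, the rows with $a_i=t$ and the columns with $b_j=t$ have disjoint sets of indices. They therefore meet in a constant matrix of maximal rank, and the minimal resolution of the new ideal satisfies (\ref{E:reduced}). Finally, Betti numbers are upper semicontinuous on $\Gor(T)$.

Conditions (\ref{E:series}) and (\ref{E:reduced}) determine the $a_i$. From now on the $a_i$ are these integers, the \emph{degrees of $T$}, and $\A(T)$ is the vector space of skew-symmetric matrices with these degrees. All their entries lie in $\m$. A general $\varphi\in\A(T)$ defines a functional $\ell\in\Gor(T)$ up to a scalar, and a general $\ell$ comes from some $\varphi\in\A(T)$.

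Put $e_i=s-2a_i$ and $\rho(t)=\#\{i:a_i\le t\}-\#\{i:b_i\le t\}$. Differentiating (\ref{E:series}) at $\tau=1$, respectively dividing it by $1-\tau$, we get
\begin{equation}\label{E:num}
\sum_i e_i=s,\qquad\qquad \rho(t)=1+h_{t-1}-h_t\quad(0\le t<s).
\end{equation}
In particular $\rho(d+1)=1+2h_d$, because $h_{d+1}=-h_d$.

We divide the indices into three sets:
\[
L=\{i:a_i\le d\},\qquad M=\{i:a_i=d+1\},\qquad U=\{i:a_i\ge d+2\}.
\]
Thus $e_l\ge3$ for $l\in L$, and $U$ is the set of indices with $b_u\le d+1$. Let $p=|M|$ and $\delta=|L|-|U|$. By (\ref{E:reduced}),
\begin{equation}\label{E:delta}
p=\max\{0,\rho(d+1)-\rho(d)\},\qquad \delta=\min\{\rho(d),\rho(d+1)\}.
\end{equation}
We write $F_L,G_L$, and so on, for the corresponding summands of $F$ and $G$. For reasons of degree every $\varphi\in\A(T)$ has the form
\[
\varphi=\begin{pmatrix} *&-B^t&-\Psi^t\\ B&A&0\\ \Psi&0&0\end{pmatrix},
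\]
where $A$ is a skew-symmetric matrix of linear forms. Define
\[
\Phi=\begin{pmatrix}B&A\\ \Psi&0\end{pmatrix}:F_L\oplus F_M\to G_M\oplus G_U,
\]
\[
Q=\coker\Phi,\qquad P=\coker(\Psi^t:F_U\to G_L).
\]
When $\varphi$ defines a point of $\Gor(T)$ we have $I=\coker\varphi$, and hence $Q=I/J$. Corollary \ref{C:generic} now takes the following form.

\begin{corollary}\label{C:Q}
Assume $\Gor(T)\neq\emptyset$. Then $T$ is the Hilbert function of an extreme ray if and only if $Q_{2d}=0$ for some, or equivalently for a general, $\varphi\in\A(T)$.
\end{corollary}

The condition $Q_{2d}=0$ is open on the whole of $\A(T)$. It can therefore be tested on a matrix whose pfaffians do not generate an ideal of height three.

\section{The bundle of syzygies}\label{S:nec}

We will use Macaulay's bound for the height of an ideal of maximal minors (\cite{Ei}, Exercise 10.9), in the following form.

\begin{lemma}\label{L:mac}
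A homogeneous matrix with $g\ge1$ rows and entries in $\m$, whose cokernel has finite length, has at least $g+2$ columns.
\end{lemma}

\begin{prop}\label{P:nec}
If $T_d>1$ and $Q_{2d}=0$ for a general $\varphi\in\A(T)$, then $T$ is admissible.
\end{prop}

\begin{proof}
If some $a_u>2d$, then $I$ has a syzygy of degree $b_u\le2$. It then contains two independent linear forms, which gives $T_d=1$. So $Q$ is generated in degrees at most $2d$, and therefore it has finite length. This means that $\Phi$ is surjective at every point of $\PP^2$, and that $J$ has no zeros in $\PP^2$.

Let $t\le d$, and assume that some $b_u\le t$. The nonzero entries of the rows of $\Phi$ with $b_u\le t$ lie in the columns with $a_l\le t$. Hence $\rho(t)\ge2$ by Lemma \ref{L:mac}. Now suppose that $h_{t-2}>h_{t-1}=h_t$ for some $t\le d$. Then $\rho(t-1)\ge2$ and $\rho(t)=1$, so some $b_u$ equals $t$, a contradiction. Thus $(h_0,\dots,h_d)$ decreases strictly once it has started to decrease.

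The sheaf $\F$ associated to $P$ is a vector bundle of rank $\delta$, and the forms $f_l$, $l\in L$, map it onto $\OO$. We get exact sequences of bundles
\[
0\to\bigoplus_{u\in U}\OO(-b_u)\to\bigoplus_{l\in L}\OO(-a_l)\to\F\to0,
\qquad
0\to\K\to\F\to\OO\to0 .
\]
By the first sequence the image of $H^0(\F(t))$ in $S_t$ is $J_t$, and $H^1(\F(2d))=0$. Therefore
\begin{equation}\label{E:h1}
(S/J)_t\subset H^1(\K(t))\ \hbox{ for all }t,\qquad H^1(\K(2d))=(S/J)_{2d}\cong\C .
\end{equation}
In particular $H^1(\K)\ne0$, so $\K$ is neither zero nor a line bundle, and $\delta\ge3$. By (\ref{E:num}) and (\ref{E:delta}) we obtain $h_d\ge1$ and $h_{d-1}-h_d\ge2$. Hence the integer $k$ of Theorem \ref{T:gor}(i) satisfies $3\le k\le d$, and (a) holds. If $\delta\ge4$ then $h_{d-1}-h_d\ge3$, and (b) holds as well.

Let $\delta=3$. Then $\K$ has rank two and $c_1(\K)=\sum_U b_u-\sum_L a_l$. The identity $\sum e_i=s$ reads $3s+2c_1(\K)+p=s$, so that $\K^\vee\cong\K(s+p/2)$. By Serre duality and (\ref{E:h1}),
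\[
1=h^1(\K(2d))=h^1(\K^\vee(-s))=h^1(\K(p/2))\ge T_{p/2}.
\]
On the other hand $p=\rho(d+1)-\delta=2h_d-2$, so $p/2\le d$. Since $T_i\ge3$ for $1\le i\le d$, we conclude that $p=0$. Thus $h_d=1$ and $h_{d-1}\ge3$, which gives (b).
\end{proof}

\section{Buchsbaum--Rim matrices}\label{S:suf}

\begin{lemma}\label{L:BR}
Let $R\subset M\cup U$ be a set of $g\ge1$ rows of $\Phi$, and let $C\subset L\cup M$ be a set of $g+2$ columns. Assume that:
\begin{itemize}
\item[(i)] they can be numbered so that the positions $(i,i)$, $(i,i+1)$, $(i,i+2)$ have positive degree for $1\le i\le g$;
\item[(ii)] $\sum_{i\in R}e_i+\sum_{j\in C}e_j\le 2d$.
\end{itemize}
Then a general homomorphism $F_C\to G_R$ of degree zero is surjective in degree $2d$.
\end{lemma}

\begin{proof}
Put powers of $x$, $y$, $z$ respectively on the three diagonals in (i), and zero elsewhere. At each point of $\PP^2$, the first nonzero coordinate gives a triangular $g\times g$ submatrix which is invertible. So the cokernel $N$ of a general homomorphism has finite length.

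The module $N$ is then resolved by the Buchsbaum--Rim complex (\cite{Ei}, Theorem A2.10). This complex has length three, and its last term is $\bigoplus_{i\in R}S(-w+a_i)$, where
\[
w=\sum_{j\in C}b_j-\sum_{i\in R}a_i=s+\frac12\Big(\sum_{i\in R}e_i+\sum_{j\in C}e_j\Big)\le 3d+3 .
\]
Since $a_i\ge d+1$ for $i\in R$, the socle of $N$ lies in degrees at most $w-(d+1)-3\le 2d-1$.
\end{proof}

\begin{prop}\label{P:suf}
If $T$ is admissible, then $Q_{2d}=0$ for some $\varphi\in\A(T)$.
\end{prop}

\begin{proof}
Note that $\Gor(T)\neq\emptyset$ by Theorem \ref{T:gor}(i). By (b) and (\ref{E:delta}) we have $\delta\ge3$, and $\delta\ge4$ if $p>0$. Write $U=\{u_1,\dots,u_n\}$ in order of increasing $b_u$, and $L=\{l_1,\dots,l_{n+\delta}\}$ in order of increasing $a_l$. We claim that
\begin{equation}\label{E:band}
a_{l_{j+2}}<b_{u_j},\qquad j=1,\dots,n .
\end{equation}
This is clear if $b_{u_j}=d+1$. If $t=b_{u_j}\le d$, then $t>k$ and $\rho(t-1)>\rho(t)\ge1$. So $h_{t-2}>h_{t-1}$, and (a) gives $\rho(t)\ge2$. Hence at least $j+2$ of the $a_l$ are at most $t$, and by (\ref{E:reduced}) none of them equals $t$. This proves (\ref{E:band}).

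Write $p=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$, and split $M=M_1\sqcup M_2$ with $|M_1|=m+\varepsilon$ and $|M_2|=m$. Let $L_1=\{l_1,\dots,l_{n+2+\varepsilon}\}$. If $p>0$ let $L_2$ consist of the next $2-\varepsilon$ elements of $L$, and otherwise let $L_2=\emptyset$. Consider the two submatrices of $\Phi$ with rows and columns
\[
(R_1,C_1)=(U\cup M_1,\ L_1\cup M_2),\qquad (R_2,C_2)=(M_2,\ L_2\cup M_1).
\]
Discard a submatrix if it has no rows. Each remaining one has two more columns than rows. We check the hypotheses of Lemma \ref{L:BR}.

All positions of $\Phi$ in a row from $M$ have positive degree. Together with (\ref{E:band}) this gives (i), if in the first submatrix we list $U$ before $M_1$ and $L_1$ before $M_2$.

For the first submatrix the sum in (ii) is $s-\sum_{L\setminus L_1}e_l$. This is at most $s-3=2d$, because $L_1\ne L$. For the second it is
\[
s-\sum_{U}e_u-\sum_{L\setminus L_2}e_l\ \le\ s-\sum_{j=1}^n(e_{u_j}+e_{l_j})-e_{l_{n+1}}-e_{l_{n+2}}\ \le\ s-6,
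\]
because $e_{u_j}+e_{l_j}=2(b_{u_j}-a_{l_j})>0$.

Now let $W\subset\A(T)$ be the subspace where $\Phi$ vanishes outside $R_1\times C_1$ and $R_2\times C_2$. On $W$ we have
\[
A=\begin{pmatrix}0&D\\-D^t&0\end{pmatrix}
\]
with $D$ arbitrary, and $Q$ is the direct sum of the cokernels of the two submatrices. Both submatrices involve $D$, but each of them, taken alone, is an arbitrary matrix with the given degrees. By Lemma \ref{L:BR} each is surjective in degree $2d$ on a nonempty open subset of $W$. Any $\varphi$ in the intersection of these open sets has $Q_{2d}=0$.
\end{proof}

\section{Extreme rays}\label{S:rays}

\begin{proof}[Proof of Theorem \ref{T:main}]
Combine Corollary \ref{C:Q} with Propositions \ref{P:nec} and \ref{P:suf}.
\end{proof}

It is convenient to encode an admissible sequence by $k$ and by the partition $\lambda$ formed by the nonzero numbers among $k-h_d,\,k-h_{d-1},\dots,k-h_k$. Conditions (a) and (b) say that $\lambda$ has distinct parts, at most $d-k+1$ in number, and that
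\begin{equation}\label{E:lambda}
\lambda_1\le k-1,\qquad\hbox{and}\qquad \lambda_1-\lambda_2\ge3\ \hbox{ or }\ (\lambda_1,\lambda_2)=(k-1,k-3).
\end{equation}
Here $\lambda_2=0$ if there is only one part. The rank is
\[
T_d=n_k-|\lambda|,\qquad\hbox{where}\quad n_k=\sum_{i=0}^d\min\{i+1,k\}=kd-\frac{k(k-3)}2 .
\]
For $d\ge 6$ the rank need not determine $T$. For example, when $d=6$ the sequences $(1,3,6,10,14,18,19,\dots)$ and $(1,3,6,10,15,18,19,\dots)$ are both admissible.

\begin{proof}[Proof of Theorem \ref{T:ranks}]
For $k=3$ the only partition is $(2)$, and it gives rank $3d-2$.

Let $4\le k\le d$. Then $|\lambda|\ge3$, and the partitions with one part give $|\lambda|=3,\dots,k-1$. If $\lambda_1=k-1$, the other parts form an arbitrary subset of $\{1,\dots,k-3\}$ with at most $d-k$ elements. The sums of such subsets fill an interval starting at $0$, since a positive sum can be lowered by one by lowering or deleting the smallest element. The maximum of $|\lambda|$ is attained with $\lambda_1=k-1$. So the ranks obtained from $k$ are all the integers of an interval $[m_k,\,n_k-3]$.

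The minimum $m_k$ is attained when $h_d=1$ and $h_{d-j}=\min\{k,j+2\}$ for $1\le j\le d-k$. Comparing these sequences term by term, we see that $m_k$ increases with $k$, as does $n_k$. If $d\ge2k-3$ we can take the whole set $\{1,\dots,k-3\}$, and we find
\[
m_k=kd-(k-1)(k-2).
\]
Also $n_d-3=\binom{d+2}{2}-4$. For $d=4$ we obtain the ranks $10$ and $11$, as claimed. For $d\ge5$ we have $m_4=4d-6$, and it remains to find the integers strictly between $n_k-3$ and $m_{k+1}$, for $4\le k<d$.

If $d\ge2k-1$ they are given by (\ref{E:gaps}). If $d\le2k-2$ then (\ref{E:gaps}) contains no integer, and we must show that $m_{k+1}\le n_k-2$. We have $n_{k+1}-n_k=d-k+1$. So it is enough to take $\lambda=(k)$ if $d\le2k-3$, and $\lambda=(k,1)$ if $d=2k-2$. Finally, for $k\ge d$ the interval (\ref{E:gaps}) contains no integer.
\end{proof}

\section{The square of the apolar ideal}\label{S:square}

The next lemma is a special case of the known resolutions of powers of pfaffian ideals \cite{BoS,KU}. We include a short proof.

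\begin{lemma}\label{L:sym}
The multiplication map $\Sym^2I\to I^2$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $v_i$ and $g_i$ be the bases of $F$ and $G$ in (\ref{E:BE}), and consider
\[
0\to{\textstyle\bigwedge^2}F\oplus S(-s)\to F\otimes G\to\Sym^2G .
\]
The maps are
\[
v\wedge v'\mapsto v\otimes\varphi(v')-v'\otimes\varphi(v),\qquad 1\mapsto\sum_i v_i\otimes g_i,\qquad v\otimes g\mapsto\varphi(v)g .
\]
Since $\varphi$ is skew-symmetric this is a complex, and its cokernel is $\Sym^2I$.

After localizing at a prime different from $\m$, we can choose dual bases in which $\varphi$ is the sum of an invertible matrix and a $1\times1$ zero block, with basis elements $v_0$ and $g_0$. Without the summand $S(-s)$, the homology in positive degrees is then free of rank one, generated by $v_0\otimes g_0$. The summand $S(-s)$ maps isomorphically onto it.

So the homology of our complex in positive degrees has finite length, and it vanishes by the acyclicity lemma (\cite{Ei}, Lemma 20.11). Hence $\Sym^2I$ has projective dimension at most two, and it has no nonzero submodule of finite length. The kernel of $\Sym^2I\to I^2$ has finite length, so it is zero.
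\end{proof}

\begin{prop}\label{P:square}
If $\varphi\in\A(T)$ defines a point of $\Gor(T)$, then
\[
(I^2/J^2)_{2d}\cong(P\otimes_SQ)_{2d}.
\]
Thus an admissible $T$ is essential if and only if $(P\otimes Q)_{2d}=0$ for some, or equivalently for a general, $\varphi\in\A(T)$.
\end{prop}

\begin{proof}
Put $G'=G_M\oplus G_U$ and $F'=F_L\oplus F_M$. By Lemma \ref{L:sym} we have $I^2=\Sym^2G/G\cdot\varphi(F)$, and $J^2$ is the image of $\Sym^2G_L$. The modules $\Sym^2G'$ and $G'\otimes F'$ vanish in degree $2d$, and $G_L\cdot\varphi(F_U)\subset\Sym^2G_L$. So in degree $2d$ the module $I^2/J^2$ is the quotient of $G_L\otimes G'$ by
\[
G_L\otimes\Phi(F')+\Psi^t(F_U)\otimes G' .
\]
This quotient is $P\otimes Q$.
\end{proof}

\begin{corollary}\label{C:test}
Let $T$ be admissible.
\begin{itemize}
\item[(i)] If $a_l+a_i>2d$ for all $l\in L$ and $i\in M\cup U$, then $T$ is essential.
\item[(ii)] If $a_l+a_i=2d$ for some $l\in L$ and $i\in M\cup U$, then $T$ is not essential.
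\end{itemize}
\end{corollary}

\begin{proof}
The entries of $\varphi$ lie in $\m$, so the numbers $a_l+a_i$ are the degrees of the minimal generators of $P\otimes Q$.
\end{proof}

\section{Essential sequences}\label{S:ess}

Let $\Phi^0$ and $\Psi^0$ be obtained from $\Phi$ and $\Psi$ by replacing all entries of degree at least three by zero. Let $Q^0$ and $P^0$ be the corresponding modules.

\begin{prop}\label{P:split}
If $(P\otimes Q)_{2d}=0$, then $P\cong P^0$ and $Q\cong Q^0$ as graded modules.
\end{prop}

\begin{proof}
We keep the notation $F',G'$ of the proof of Proposition \ref{P:square}. Identify $G_L\otimes G'$ with $\Hom(F_L,G')(-s)$. The hypothesis then says that every homomorphism $F_L\to G'$ of degree $-3$ has the form
\begin{equation}\label{E:tangent}
\Phi\alpha+\beta\Psi,\qquad \alpha:F_L\to F',\quad\beta:G_U\to G',
\end{equation}
with $\alpha$ and $\beta$ of degree $-3$. Let $\mathcal V$ be the space of homomorphisms $F_L\to G'$ of degree zero with entries in $\m^3$, extended by zero on $F_M$. Multiplying by cubic forms, we see that every element of $\mathcal V$ has the form (\ref{E:tangent}), where now $\alpha$ and $\beta$ have degree zero and entries in $\m^3$.

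Let $H$ be the group of pairs $(\eta,\theta)$ of graded automorphisms of $G'$ and $F'$ which are congruent to the identity modulo $\m^3$, and which restrict to the identity on $G_M$ and $F_M$. This group is unipotent, and it acts on the affine space $\Phi+\mathcal V$ by $X\mapsto\eta X\theta^{-1}$. We have just shown that the tangent space at $\Phi$ to its orbit is $\mathcal V$, so the orbit is open. Orbits of a unipotent group on an affine variety are closed (\cite{Bo}, Proposition 4.10). Hence the orbit is the whole of $\Phi+\mathcal V$.

In particular $\Phi^0=\eta\Phi\theta^{-1}$ for some $(\eta,\theta)\in H$, and so $Q\cong Q^0$. The automorphisms induced on $G'/G_M$ and $F'/F_M$ carry $\Psi$ to $\Psi^0$, and so $P\cong P^0$.
\end{proof}

\begin{definition}
The \emph{blocks} of $T$ are the classes of the equivalence relation on $L\cup M\cup U$ generated by
\[
i\sim i'\quad\hbox{if}\quad a_i=a_{i'}\ \hbox{ or }\ s-a_i-a_{i'}\in\{1,2\}.
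\]
In this section $L_j$ and $U_j$ denote the intersections of the $j$-th block with $L$ and $U$. We put $\nu_j=|U_j|$ and $r_j=|L_j|-|U_j|$.
\end{definition}

The matrices $\Phi^0$ and $\Psi^0$ are diagonal with respect to the blocks. We write accordingly $P^0=\bigoplus P_j$ and $Q^0=\bigoplus Q_j$.

\begin{prop}\label{P:blocks}
Let $T$ be essential. Then $r_j\ge1$ for every block. Put $t_j=\max\{a_l:l\in L_j\}$, and number the blocks so that $t_1<\dots<t_n$. Then:
\begin{itemize}
\item[(i)] $a_l\in\{t_j-1,t_j\}$ for $l\in L_j$, and $b_u\in\{t_j+1,t_j+2\}$ for $u\in U_j$;
\item[(ii)] $\sum_j\big(r_j(s-2t_j)+2\nu_j\big)\le s$;
\item[(iii)] $\nu_j<r_j(t_j-t_{j-1})$ for $j\ge2$.
\end{itemize}
\end{prop}

\begin{proof}
Take $\varphi$ general. Then $Q$ has finite length, as in the proof of Proposition \ref{P:nec}. By Proposition \ref{P:split} each $Q_j$ has finite length, and $(P_i\otimes Q_j)_{2d}=0$ for all $i,j$. If the $j$-th block meets $M\cup U$, then $r_j\ge2$ by Lemma \ref{L:mac}. Otherwise $r_j=|L_j|\ge1$.

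(i) No two elements of $L$ of different degrees are directly related. The elements of $L$ directly related to $M$ have degree $d$, and no element of $U$ is directly related to $M$. Two elements of $L$ of degrees $a<a'$ are directly related to the same $u\in U$ only if $a'=a+1$ and $b_u=a+2$. In that case no $a_i$ equals $a+2$, by (\ref{E:reduced}). So the $a_l$ in a block take one value or two consecutive values. Each $b_u$ in the block exceeds one of them by $1$ or $2$, and is different from $t_j$.

(ii) By (i), $e_l\ge s-2t_j$ on $L_j$ and $e_u\ge 2t_j+2-s$ on $U_j$. Also $e_i=1$ on $M$. Now use $\sum e_i=s$.

(iii) Suppose that $\nu_j\ge r_j(t_j-t_{j-1})$. Then $U_j\ne\emptyset$. The block does not meet $M$: otherwise $t_j=d$ and $b_u=d+1$ on $U_j$, contradicting (\ref{E:reduced}). So $Q_j$ has $\nu_j$ generators, of degrees at most $s-t_j-1$, and $\nu_j+r_j$ relations, of degrees at least $s-t_j$.

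Let $q(t)=\dim(Q_j)_t$. Below the degree $s-t_j$ this function is nondecreasing. The kernel of the presentation of $Q_j$ is torsion free, so its Hilbert function is nondecreasing. Hence for $t=s-t_j-1+w$ with $w\ge1$ we have
\[
q(t)-q(t-1)\ \ge\ \nu_j(w+1)-(\nu_j+r_j)w\ =\ \nu_j-r_jw .
\]
Let $a$ be the least of the $a_l$ with $l\in L_{j-1}$. For $t\le2d-a$ we have $w\le t_j-a-2<t_j-t_{j-1}$. So $q$ is nondecreasing up to the degree $2d-a$.

If $u\in U_j$, then $b_u>a$. Since $u$ is not in the block $j-1$, it follows that $b_u\ge a+3$, that is $a_u\le2d-a$. As $q(a_u)>0$, we get $q(2d-a)>0$. In the block $j-1$ every $b_u$ is greater than every $a_l$, and $|L_{j-1}|>|U_{j-1}|$. Therefore
\[
\dim(P_{j-1}\otimes Q_j)_{2d}\ \ge\sum_{l\in L_{j-1}}q(2d-a_l)-\sum_{u\in U_{j-1}}q(2d-b_u)\ \ge\ q(2d-a)>0,
\]
a contradiction.
\end{proof}

\begin{corollary}\label{C:upper}
There are at most $(s+1)^4e^{15\sqrt s}$ essential sequences.
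\end{corollary}

\begin{proof}
By Proposition \ref{P:blocks}(ii), the numbers $t_j,r_j$ are encoded by a partition of an integer at most $s$, with $r_j$ parts equal to $s-2t_j$. An integer $m$ has at most $e^{\pi\sqrt{2m/3}}$ partitions (\cite{Ap}, Theorem 14.5). So there are at most $(s+1)e^{3\sqrt s}$ choices for these numbers.

Fix them, and put $\gamma_j=2(t_j-t_{j-1})$. The degrees in $L_j\cup U_j$ are determined by three integers: $\nu_j$, the number of $b_u$ equal to $t_j+1$, and the number of $a_l$ equal to $t_j-1$. Each of the three takes at most $s+1$ values if $j=1$, and at most $r_j\gamma_j$ values if $j\ge2$. The number $p$ is then given by $\sum e_i=s$, and the degrees determine $T$.

If positive numbers $x_1,\dots,x_m$ satisfy $\sum ix_i\le s$, then the inequality between the arithmetic and geometric means gives
\[
\prod x_i\le\frac{(s/m)^m}{m!}\le\frac{s^m}{(m!)^2}\le e^{2\sqrt s}.
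\]
This applies to the $r_j$ and to the $\gamma_j$, because
\[
\sum_j(n-j+1)r_j\le\sum_j(s-2t_j)r_j\le s,\qquad \sum_{j\ge2}(j-1)\gamma_j=\sum_j2(t_n-t_j)\le s .
\]
Hence $\prod_{j\ge2}(r_j\gamma_j)^3\le e^{12\sqrt s}$.
\end{proof}

\begin{prop}\label{P:lower}
Every partition $s=e_1+\dots+e_m$ into $m>1$ odd parts $e_i\ge3$ gives an essential sequence, with degrees $a_i=(s-e_i)/2$. Different partitions give different sequences.
\end{prop}

\begin{proof}
The number $m$ is odd and $3\le a_i\le d$. Take a general skew-symmetric matrix with entries of degrees $(e_i+e_j)/2$. Among constant skew-symmetric matrices of odd size, those of corank at least three have codimension three. So the pfaffians, which have degrees $a_i$, have no common zero in $\PP^2$. By \cite{BE} they generate the apolar ideal $I$ of a functional on $S_{2d}$, and $I=J$. Its Hilbert function $T$ is admissible by Corollary \ref{C:generic} and Theorem \ref{T:main}. It is essential because $I^2=J^2$. Condition (\ref{E:reduced}) holds, so the $a_i$ are the degrees of $T$.
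\end{proof}

\section{The algebraic boundary}\label{S:boundary}

By Theorem \ref{T:gor}(ii), the dual variety $\Gor(T)^\vee\subset S_{2d}$ is the closure of the union of the spaces $(I^2)_{2d}$, for $\ell\in\Gor(T)$. For $T=(1,\dots,1)$ both $(I^2)_{2d}$ and $(J^2)_{2d}$ consist of the forms singular at a given point, and the dual variety is the discriminant. By the biduality theorem, different sequences $T$ have different dual varieties.

\begin{proof}[Proof of Theorem \ref{T:boundary}]
(i) Let $N=\dim S_{2d}$. The boundary of $\Sigma_{2d}$ is a semialgebraic topological manifold of dimension $N-1$. So all components of $\partial_a\Sigma_{2d}$ have dimension $N-1$.

The boundary is the union of the faces $\Sigma_{2d}\cap\ell^\perp$, with $\ell$ extreme. Such a face consists of the sums of squares of real forms in $I_d$, so it is contained in $(J^2)_{2d}$. For $T$ admissible or equal to $(1,\dots,1)$, let $Y_T$ be the union of the faces given by the extreme $\ell\in\Gor(T)$. These finitely many semialgebraic sets cover the boundary, and $Y_T\subset\Gor(T)^\vee$.

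Let $\mu$ be the maximum of $\dim(J^2)_{2d}$ on $\Gor(T)$. Then
\[
\dim Y_T\le\dim\Gor(T)-1+\mu=N-1-\big(\dim(I^2)_{2d}-\mu\big).
\]
So an admissible sequence which is not essential contributes no component.

In the other cases $\mu=\dim(I^2)_{2d}$. By Proposition \ref{P:dense}, the extreme $\ell$ with $\dim(J^2)_{2d}=\mu$ form a nonempty open set of real points of $\Gor(T)$. For each of them, the forms $f=\sum q_i^2$, where the $q_i$ are a real basis of $I_d$, fill a set of dimension $\mu$. Such an $f$ determines the ray of $\ell$, because any $\ell'\in\Sigma_{2d}^\vee$ with $\ell'(f)=0$ vanishes on $J_{2d}=I_{2d}$. Hence $\dim Y_T=N-1$. The variety $\Gor(T)^\vee$ is irreducible of dimension at most $N-1$, so it is the Zariski closure of $Y_T$. These components are distinct by biduality.

(ii) We list the admissible sequences using (\ref{E:lambda}), and compute their degrees using (\ref{E:num}). In the table, exponents denote multiplicities.
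\begin{center}
\begin{tabular}{c|l|l}
$d$&essential&not essential\\ \hline
3&$(3^3)$&\\ \hline
4&$(3,4^2)$, $(4^4,6)$&\\ \hline
5&$(3,5^2)$, $(4^2,5)$, $(4,5^3,7)$, $(5^5,7^2)$, $(5^4,6)$&\\ \hline
6&$(3,6^2)$, $(4,5,6)$, $(5^3)$, $(5^2,6^2,8)$,&$(4,6^3,8)$, $(5,6^3,7)$\\
 &$(5,6^4,8^2)$, $(6^6,8^3)$, $(6^5)$, $(6^4,7^3)$&\\ \hline
7&$(3,7^2)$, $(4,6,7)$, $(4,7^3,9)$, $(5^2,7)$, $(5,6^2)$,&$(5,6,7^2,9)$, $(5,7^4,9^2)$,\\
 &$(6^4,10)$, $(6^3,7,9)$, $(6^2,7^3,9^2)$, $(6,7^5,9^3)$,&$(5,7^3,8)$, $(6^2,7^2,8)$,\\
 &$(6,7^4)$, $(7^7,9^4)$, $(7^6,9)$, $(7^5,8^2)$, $(7^4,8^5)$&$(6,7^3,8^3)$
\end{tabular}
\end{center}
Corollary \ref{C:test} decides all the cases except two, both with $d=7$. For $(4,7^3,9)$ the matrix $\Phi$ is a single row containing three general linear forms. So $Q=\C(-9)$, and $(P\otimes Q)_{14}=0$ because no $a_l$ equals $5$. For $(5,7^3,8)$ the module $P$ is free and $\Phi$ is a single row of forms of degrees at least two. So $(P\otimes Q)_{14}=Q_9\ne0$. Adding the discriminant we get the stated values of $N_d$.

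(iii) The upper bound follows from Corollary \ref{C:upper}. For the lower bound, let $n$ be the largest integer with $n(n+2)\le d$. A nonempty subset of $\{3,5,\dots,2n+1\}$ with an even number of elements has an even sum $\sigma\le d$. Adjoining the part $s-\sigma$, which is larger than the others, we get a partition as in Proposition \ref{P:lower}. Counting also the discriminant, we find $N_d\ge2^{n-1}$, where $n\ge\sqrt d-2$. Moreover $N_d\ge2$ for all $d\ge3$, because of the partition $s=3+3+(2d-3)$.

(iv) By (i) and biduality, $\Gor(T)^\vee$ is not a component if $T$ is admissible and not essential. For $d\ge6$ take
\[
(h_0,\dots,h_d)=(1,2,\dots,d-3,\ d-2,\ d-2,\ d-2,\ 1).
\]
This sequence is admissible. Its degrees are $d-2$ once, $d$ with multiplicity $d-3$, and $d+2$ with multiplicity $d-5$. It is not essential, by Corollary \ref{C:test}(ii).

Finally, take $k=\lfloor(d+3)/2\rfloor$ and $\lambda_1=k-1$. Every subset of $\{1,\dots,k-3\}$ can be used for the other parts of $\lambda$. So there are at least $2^{(d-4)/2}$ admissible sequences, and the last assertion follows from (iii).
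\end{proof}

\begin{remark}\label{R:16}
For $d=5$ there is one admissible sequence for each of the ranks $13,\dots,17$, and all five are essential. Four of them agree with the list in the arXiv version of \cite{BS}. For rank $16$ that list has $(1,3,6,10,14,16,14,\dots)$, which should read $(1,3,6,10,15,16,15,\dots)$. Indeed, for the former sequence $J$ is generated by a quartic and two quintics. Then $J_{10}$ has codimension at least three in $S_{10}$, and the functional cannot be extreme.
\end{remark}

\end{document}
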